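\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\exc}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Scaling limits via stationarity]{Scaling limits via stationarity: A short proof of the heavy traffic limit of the processor-sharing queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lambert, Simatos and Zwart that the $M/G/1$ processor-sharing queue length process converges in heavy traffic to a reflected Brownian motion with drift, in the finite variance case. In the stationary queue, the workload and the queue length are asymptotically proportional at each fixed time, and both are C-tight. They are therefore asymptotically proportional as processes, and remain so after the queue first empties. The proof of convergence involves no branching process, local time, time change, excursion or fluid limit. The description of the limit by its excursion measure is then read off from Jeulin's identity. We also treat large initial conditions, and show that a Lindeberg condition, implicit in the original work, is necessary and sufficient for the conclusion.
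\end{abstract}

\maketitle

\section{Introduction}

Once a sequence of processes is known to be tight, it remains to identify its accumulation points. This is usually the hard step, but it is immediate when the expected limit is the zero process: one-dimensional marginals then suffice, and for stationary processes so does the marginal at time $0$. In this paper we reduce the heavy traffic limit of the processor-sharing (PS) queue to that situation, by studying the difference between the workload and a multiple of the queue length.

\subsection*{The processor-sharing queue}

In the $M/G/1$-PS queue, customers arrive according to a Poisson process with i.i.d.\ service requirements, and each of the $k$ customers present is served at rate $1/k$. The workload is a reflected L\'evy process, and its Brownian limit is classical. The queue length is harder to handle because it is not Markovian: its evolution depends on all the residual service requirements.

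\subsection*{Heavy traffic of the PS queue}

Gromoll~\cite{Gromoll} obtained the diffusion limit of a measure-valued descriptor of the queue, for renewal arrivals and under a moment assumption of order about four. He proved \emph{state space collapse}, which here means asymptotic proportionality of workload and queue length, through fluid limits and the method of Bramson~\cite{Bramson} and Williams~\cite{Williams}.

For Poisson arrivals, Lambert, Simatos and Zwart~\cite{LSZ} reduced the moment assumption to the second order, with a much shorter proof. They turn a busy cycle into a Crump--Mode--Jagers process by a time change, and the latter into the local time process of a L\'evy process by a theorem of Lambert~\cite{Lambert}. They then prove that long excursions converge, carry this convergence back through the time change, and rebuild the whole process from its excursions. The last step was made into a general criterion by Lambert and Simatos~\cite{LS1}. We know of no simpler proof of their main result, \cite[Theorem~4.1]{LSZ}, in the literature.

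\subsection*{State space collapse from stationarity}

Let $Q_n$ and $W_n$ be the rescaled queue length and workload, and let $\beta$ be the limiting mean of a residual service requirement. Our proof has three steps.
\begin{enumerate}
\item In the stationary queue the residual requirements are i.i.d., so $W_n(t)-\beta Q_n(t)\to0$ in probability for each $t$.
\item In the stationary queue both arrivals and departures are Poisson, so $Q_n$ is C-tight. So is $W_n$, and hence $W_n-\beta Q_n\to0$ locally uniformly.
\item The stationary queue empties after a tight time, and from then on it is a queue started empty.
\end{enumerate}

The ingredients are not new. The first step is classical; see Kelly and Williams~\cite[Section~2]{KW}. The idea of deriving tightness from the departure process is due to Lambert, Simatos and Zwart, who also transfer tightness by a shift at the first emptying time \cite[Corollaries~4.6 and~4.7]{LSZ} and discuss state space collapse heuristically \cite[Section~6]{LSZ}. Our contribution is to apply this tightness to $W_n-\beta Q_n$, which makes their identification of accumulation points unnecessary.

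No result of~\cite{LSZ} is used. Beyond standard weak convergence theory, the proof of convergence needs only the textbook description of the stationary queue, on which~\cite{LSZ} also relies and which we prove in the Appendix.

\subsection*{Organization of the paper}

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:model} presents the queue and the scaling. Section~\ref{sec:main} proves the main result, Theorem~\ref{thm:main}. In Section~\ref{sec:limit} we check that the limit is the process defined in~\cite{LSZ} by its excursion measure, and we treat the large initial conditions considered there. Section~\ref{sec:discussion} shows that our hypothesis is necessary and comments on the scope of the method.

\section{Notation and preliminary results}\label{sec:notation}

Processes are random elements of the Skorohod space of real c\`adl\`ag functions on $[0,\infty)$, and $\Rightarrow$ stands for weak convergence. We write $\norm{f}_m=\sup_{[0,m]}|f|$, and define the reflection map by
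\[
\Rcal(f)(t)=f(t)-\min\Bigl(0,\inf_{[0,t]}f\Bigr).
\]
It satisfies $\norm{\Rcal(f)-\Rcal(g)}_m\le2\norm{f-g}_m$ and preserves continuity of paths.

A sequence of processes is \emph{C-tight} when it is tight and all its accumulation points are continuous. A linear combination of C-tight sequences is C-tight, however they depend on one another \cite[Corollary~VI.3.33]{JS}.

\begin{lemma}\label{lem:zero}
If $(Y_n)$ is C-tight and $Y_n(t)\to0$ in probability for every $t$, then $\norm{Y_n}_m\to0$ in probability for every $m$.
\end{lemma}

\begin{proof}
Any accumulation point is continuous and almost surely vanishes at all rational times. Hence $Y_n\Rightarrow0$, and $\norm{\cdot}_m$ is continuous at the zero function.
\end{proof}

\section{PS queues and L\'evy processes}\label{sec:model}

\subsection*{The stationary queue}

Consider a PS queue with arrival rate $\lambda$, generic service requirement $S>0$ and load $\rho=\lambda\E(S)<1$. Let $q(t)$ be the number of customers at time $t$, and $w(t)$ the workload, that is, the sum of their residual requirements. Let $a(t)$ and $d(t)$ count the arrivals and departures in $(0,t]$, and let $x(t)$ be the work that arrives in $(0,t]$ minus $t$. The process $x$ is independent of the initial state, and
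\begin{equation}\label{eq:dynamics}
q=q(0)+a-d,\qquad w=\Rcal\bigl(w(0)+x\bigr).
\end{equation}

Let $S^*$ have density $\P(S>\cdot\,)/\E(S)$. Let $\nu$ be the law of the following random state: there are $k\ge0$ customers with probability $(1-\rho)\rho^k$, and given $k$ their residual requirements are independent copies of $S^*$. The next result is classical; see Kelly~\cite[Section~3.3]{Kelly} or the Appendix.

\begin{theorem}\label{thm:kelly}
If the initial state has law $\nu$, then the unordered collection of residual requirements has the same law at all times, and $d$ is a Poisson process with rate $\lambda$.
\end{theorem}

\subsection*{Heavy traffic scaling}

We now consider a sequence of such queues, indexed by $n$, with $\rho_n<1$. As in~\cite{LSZ}, we assume that for some $\lambda,\beta,\alpha\in(0,\infty)$,
\begin{equation}\label{eq:HT}
\lambda_n\to\lambda,\qquad \frac{\lambda_n}{2}\E(S_n^2)\to\beta,\qquad n(1-\rho_n)\to\alpha,
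\end{equation}
and we set
\[
Q_n(t)=\frac{q_n(n^2t)}{n},\qquad W_n(t)=\frac{w_n(n^2t)}{n},\qquad X_n(t)=\frac{x_n(n^2t)}{n}.
\]
We write $\P_n^\varnothing$ for the law of the queue started empty, $\P_n^*$ for its law started from $\nu_n$, and $\P_n^{k*}$ for its law started with $k$ customers whose requirements are independent copies of $S_n^*$.

The L\'evy process $X_n$ has Laplace exponent
\[
\Psi_n(u)=\log\E\bigl(e^{-uX_n(1)}\bigr)=nu-n^2\lambda_n\E\bigl(1-e^{-uS_n/n}\bigr),\qquad u\ge0.
\]
Let $X(t)=\sqrt{2\beta}\,B(t)-\alpha t$, with $B$ a standard Brownian motion. Its exponent is $\Psi(u)=\alpha u+\beta u^2$. Like~\cite{LSZ}, we work with
\begin{equation}\label{eq:psi}
\Psi_n(u)\to\Psi(u)\quad\text{for all }u\ge0,
\end{equation}
which implies $X_n\Rightarrow X$; see~\cite[Chapter~15]{Kallenberg}.

In~\cite{LSZ}, \eqref{eq:psi} is presented as a consequence of~\eqref{eq:HT} and is then used throughout. In fact, given~\eqref{eq:HT}, it is equivalent to the Lindeberg condition
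\begin{equation}\label{eq:L}
\E\bigl(S_n^2;\,S_n>\varepsilon n\bigr)\to0\quad\text{for all }\varepsilon>0.
\end{equation}
We show in Section~\ref{sec:discussion} that the limit theorem is false whenever~\eqref{eq:L} fails, so nothing is lost by making this condition explicit. Until that section, \eqref{eq:HT} and~\eqref{eq:psi} are in force.

\section{Heavy traffic of PS via stationarity}\label{sec:main}

Set $\Delta_n=W_n-\beta Q_n$. The following is our main result. Together with Theorem~\ref{thm:ident} below, it gives Theorems~4.1 and~5.1 of~\cite{LSZ}.

\begin{theorem}\label{thm:main}
Under $\P_n^\varnothing$, we have $\norm{\Delta_n}_m\to0$ in probability for every $m$, and $Q_n\Rightarrow\beta^{-1}\Rcal(X)$.
\end{theorem}

\subsection{State space collapse for the stationary queue}

Let $\xi$ be an exponential random variable with parameter $\alpha$, independent of $X$.

\begin{lemma}\label{lem:time0}
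Under $\P_n^*$, we have $(Q_n(0),W_n(0))\Rightarrow(\xi,\beta\xi)$.
\end{lemma}

\begin{proof}
Let $u,v>0$. By the definitions of $S_n^*$ and $\Psi_n$,
\begin{equation}\label{eq:Sstar}
\rho_n\E\bigl(e^{-uS_n^*/n}\bigr)=\frac{n\lambda_n}{u}\E\bigl(1-e^{-uS_n/n}\bigr)=1-\frac{\Psi_n(u)}{nu}.
\end{equation}
Summing over the geometric number of customers gives
\[
\E_n^*\bigl(e^{-vQ_n(0)-uW_n(0)}\bigr)=\frac{n(1-\rho_n)}{n(1-e^{-v/n})+e^{-v/n}\Psi_n(u)/u}\longrightarrow\frac{\alpha}{\alpha+v+\beta u}.
\]
The limit is $\E(e^{-v\xi-u\beta\xi})$.
\end{proof}

\begin{prop}\label{prop:stationary}
Under $\P_n^*$, we have $\norm{\Delta_n}_m\to0$ in probability for every $m$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:kelly}, $\Delta_n(t)$ has the law of $\Delta_n(0)$, which tends to $0$ in probability by Lemma~\ref{lem:time0}. In view of Lemma~\ref{lem:zero}, it suffices to show that $(W_n)$ and $(Q_n)$ are C-tight.

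For the workload, $W_n=\Rcal(W_n(0)+X_n)\Rightarrow\Rcal(\beta\xi+X)$, which is continuous. For the queue length we argue as in~\cite{LSZ}. By~\eqref{eq:dynamics},
\[
Q_n(t)=Q_n(0)+\frac{a_n(n^2t)-\lambda_nn^2t}{n}-\frac{d_n(n^2t)-\lambda_nn^2t}{n}.
\]
The first term is tight by Lemma~\ref{lem:time0}. Both $a_n$ and $d_n$ are Poisson processes with rate $\lambda_n$, so each of the two fractions converges weakly to $\sqrt{\lambda}\,B$. Thus $(Q_n)$ is a linear combination of three C-tight sequences.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Under $\P_n^*$, let $T_n=\inf\{t\ge0:W_n(t)=0\}$, which is finite because $\rho_n<1$. The queue is empty at time $T_n$. By the strong Markov property of the input, $\Delta_n(T_n+\cdot\,)$ therefore has the law of $\Delta_n$ under $\P_n^\varnothing$. Hence, for all $m,M,\varepsilon>0$,
\[
\P_n^\varnothing\bigl(\norm{\Delta_n}_m>\varepsilon\bigr)\le\P_n^*\bigl(\norm{\Delta_n}_{M+m}>\varepsilon\bigr)+\P_n^*(T_n>M).
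\]
The first term on the right tends to $0$ by Proposition~\ref{prop:stationary}. On the event $\{T_n>M\}$ we have $W_n(0)+X_n(M)=W_n(M)>0$, and so
\[
\limsup_{n\to\infty}\P_n^\varnothing\bigl(\norm{\Delta_n}_m>\varepsilon\bigr)\le\P\bigl(\beta\xi+X(M)\ge0\bigr).
\]
This bound vanishes as $M\to\infty$, since $X$ has negative drift. This proves the first assertion. Under $\P_n^\varnothing$ we have $W_n=\Rcal(X_n)\Rightarrow\Rcal(X)$, and the second assertion follows from $Q_n=\beta^{-1}(W_n-\Delta_n)$. \qed

\section{The excursion measure of the limit and large initial conditions}\label{sec:limit}

\subsection*{The excursion measure}

In~\cite[Theorem~4.1]{LSZ} the limit is described as follows. Let $\Ncal$ be the excursion measure of $\Rcal(X)$ away from $0$, the local time at $0$ being $-\inf_{[0,t]}X$. For an excursion $f$, let $\ell_f$ be the continuous density of its occupation measure on $(0,\infty)$, with $\ell_f(0)=0$. The Lamperti transform $\Lcal(\ell)$ of such a function $\ell$ is defined by
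\[
\Lcal(\ell)\Bigl(\int_0^y\ell\Bigr)=\ell(y),\qquad y\ge0,
\]
and vanishes after time $\int_0^\infty\ell$. Let $\Ncal'$ be the image of $\Ncal$ under $f\mapsto\Lcal(\ell_f)$. The limit $Q_\infty$ is the process obtained from $\Ncal'$ by It\^o's construction, that is, by concatenating the points of a Poisson point process with characteristic measure $\Ncal'$, with no time spent between them.

That $Q_\infty$ is a reflected Brownian motion is a statement about Brownian motion alone. It is derived in~\cite[Theorem~5.1]{LSZ} from the Ray--Knight and Lamperti theorems. We observe that it is a rescaled form of \emph{Jeulin's identity} \cite[p.~264]{Jeulin} (see also~\cite{BY,Hariya}): if $\exc$ is the standard Brownian excursion of length $1$ and $H(y)=\int_0^y\ell_\exc$, then $(\frac12\ell_\exc(H^{-1}(t)),\,0\le t\le1)$ has the law of $\exc$. In other words,
\begin{equation}\label{eq:jeulin}
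\Lcal(\ell_\exc)\overset{d}{=}2\exc.
\end{equation}

\begin{theorem}\label{thm:ident}
The process $Q_\infty$ has the law of $\beta^{-1}\Rcal(X)$. Consequently, $Q_n\Rightarrow Q_\infty$ under $\P_n^\varnothing$.
\end{theorem}

\begin{proof}
Under $\Ncal$, an excursion conditioned to have length $s$ is distributed as $f=c\,\exc(\cdot/s)$, with $c=\sqrt{2\beta s}$. Without drift, this is It\^o's description of the excursion measure \cite[Section~XII.4]{RY}. By Girsanov's theorem, the drift multiplies that measure by $e^{-\alpha^2s/(4\beta)}$, which depends on the length only.

A change of variables gives $\ell_f(y)=(s/c)\,\ell_\exc(y/c)$ and $\int_0^y\ell_f=sH(y/c)$. By~\eqref{eq:jeulin},
\[
\Lcal(\ell_f)=\frac sc\,\Lcal(\ell_\exc)(\cdot/s)\overset{d}{=}\frac{2s}{c}\,\exc(\cdot/s)=\beta^{-1}f.
\]
Integrating over $s$, we see that $\Ncal'$ is the image of $\Ncal$ under $f\mapsto\beta^{-1}f$. Since It\^o's construction applied to $\Ncal$ yields $\Rcal(X)$, applied to $\Ncal'$ it yields $\beta^{-1}\Rcal(X)$.
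\end{proof}

\subsection*{Large initial conditions}

We next recover \cite[Proposition~5.6]{LSZ}, using the familiar monotonicity of PS. Describe the queue by the vector $r(t)$ of the residual requirements of all customers seen so far, a zero entry standing for a customer who is no longer present. Vectors are compared coordinatewise.

\begin{lemma}\label{lem:monotone}
Consider two PS queues with the same arrival times and arriving requirements. If $r(0)\le r'(0)$, then $r(t)\le r'(t)$ for all $t$, and the difference $w'-w$ of the workloads is nonincreasing.
\end{lemma}

\begin{proof}
Cut time at the arrivals and at the departures from either queue; there are finitely many cuts in a bounded interval. Suppose that $r\le r'$ at one cut. Until the next one, every customer present in the first queue is present in the second, so the first queue serves each of its customers at least as fast as the second does. The order therefore persists, and an arrival preserves it. Finally, the second server is busy whenever the first one is.
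\end{proof}

\begin{prop}\label{prop:initial}
Let $(\zeta_n)$ be integers with $\zeta_n/n\to\zeta>0$. Under $\P_n^{\zeta_n*}$, we have $\norm{\Delta_n}_m\to0$ in probability for every $m$, and $Q_n\Rightarrow\beta^{-1}\Rcal(\beta\zeta+X)$.
\end{prop}

\begin{proof}
Fix $0<\delta<\zeta$, and let $I_n^-=[\zeta_n-\delta n,\zeta_n]$ and $I_n^+=[\zeta_n,\zeta_n+\delta n]$. Let $K_n^\pm$ have the law of $q_n(0)$ under $\P_n^*(\,\cdot\mid q_n(0)\in I_n^\pm)$. Independently, take a sequence of i.i.d.\ copies of $S_n^*$. Run three queues with a common input, whose initial requirements are respectively the first $K_n^-$, $\zeta_n$ and $K_n^+$ terms of this sequence. We mark the two outer queues by superscripts $\pm$.

The outer queues are stationary queues conditioned on events whose probabilities have positive limits, by Lemma~\ref{lem:time0}. So $\norm{\Delta_n^\pm}_m\to0$ in probability by Proposition~\ref{prop:stationary}. Put $G_n=W_n^+(0)-W_n^-(0)$. After padding the initial vectors with zeros, Lemma~\ref{lem:monotone} gives
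\[
\Delta_n^+-G_n\le W_n^--\beta Q_n^+\le\Delta_n\le W_n^+-\beta Q_n^-\le\Delta_n^-+G_n.
\]
Moreover, $\E(G_n)\le2\delta\,\E(S_n^*)$, and $\E(S_n^*)=\lambda_n\E(S_n^2)/(2\rho_n)\to\beta$. By Markov's inequality,
\[
\limsup_{n\to\infty}\P_n^{\zeta_n*}\bigl(\norm{\Delta_n}_m>2\varepsilon\bigr)\le2\delta\beta/\varepsilon.
\]
Letting $\delta\to0$ proves the first assertion. In particular $W_n(0)=\beta\zeta_n/n+\Delta_n(0)\to\beta\zeta$ in probability, so $W_n\Rightarrow\Rcal(\beta\zeta+X)$, and the second assertion follows.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection*{The Lindeberg condition}

The following result, which was not used above, shows that Theorem~\ref{thm:main} covers every sequence satisfying~\eqref{eq:HT} for which the limit theorem is true.

\begin{prop}\label{prop:lindeberg}
Assume only~\eqref{eq:HT}. Then \eqref{eq:psi}, \eqref{eq:L} and the convergence $Q_n\Rightarrow\beta^{-1}\Rcal(X)$ under $\P_n^\varnothing$ are equivalent.
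\end{prop}

\begin{proof}
The function $h(y)=2\int_0^1(1-s)(1-e^{-sy})\,ds$ increases continuously from $h(0)=0$ to $1$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
\Psi_n(u)=n(1-\rho_n)u+\frac{\lambda_nu^2}{2}\bigl(\E(S_n^2)-\eta_n(u)\bigr),\qquad\eta_n(u)=\E\bigl(S_n^2\,h(uS_n/n)\bigr).
\end{equation}
For all $u,\varepsilon>0$,
\begin{equation}\label{eq:eta}
h(u\varepsilon)\,\E(S_n^2;S_n>\varepsilon n)\le\eta_n(u)\le h(u\varepsilon)\,\E(S_n^2)+\E(S_n^2;S_n>\varepsilon n).
\end{equation}
Hence \eqref{eq:psi} and~\eqref{eq:L} are equivalent, and they imply the convergence of $Q_n$ by Theorem~\ref{thm:main}.

Conversely, suppose that $Q_n\Rightarrow\beta^{-1}\Rcal(X)$ under $\P_n^\varnothing$. Let $\tau$ be an independent exponential time with mean $1$, and define $u_n,u>0$ by $\Psi_n(u_n)=\Psi(u)=1$. By the Wiener--Hopf factorization \cite[Chapter~VII]{Bertoin}, the variables $-\inf_{[0,\tau]}X_n$ and $\beta^{-1}\Rcal(X)(\tau)$ are exponential, with respective means $1/u_n$ and $u$. Since
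\[
-\inf_{[0,\tau]}X_n=n\int_0^\tau\mathbf 1_{\{Q_n(s)=0\}}\,ds,
\]
taking expectations gives $\P_n^\varnothing(Q_n(\tau)=0)=1/(nu_n)$.

Now the length of a PS queue started empty, observed at an independent exponential time, is geometric on $\{0,1,\dots\}$; see Kella, Zwart and Boxma~\cite{KZB}. Therefore
\[
\bigl(1-1/(nu_n)\bigr)^n=\P_n^\varnothing\bigl(Q_n(\tau)\ge1\bigr)\longrightarrow e^{-1/u},
\]
so that $u_n\to u$. Inserting $\Psi_n(u_n)=\Psi(u)$ in~\eqref{eq:taylor} yields $\eta_n(u_n)\to0$, and the first inequality in~\eqref{eq:eta} gives~\eqref{eq:L}.
\end{proof}

Condition~\eqref{eq:L} holds if the $S_n^2$ are uniformly integrable, for instance if the law of $S_n$ is fixed. It does not follow from~\eqref{eq:HT}. For $n\ge2$, let $S_n$ equal $n^2$ with probability $n^{-4}$ and $1$ otherwise, and let $\lambda_n=(1-1/n)/\E(S_n)$. Then \eqref{eq:HT} holds with $\lambda=\alpha=\beta=1$. However, with probability tending to $1$, no large customer arrives before time $n^2m$. So $Q_n$ has the same limit as for unit service requirements, for which $\beta=1/2$.

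\subsection*{Scope of the method}

Section~\ref{sec:main} uses only three properties of the discipline: the server does not idle when there is work, the queue starts afresh when it empties, and the conclusion of Theorem~\ref{thm:kelly} holds. These properties are shared by the symmetric disciplines of Kelly~\cite[Section~3.3]{Kelly}, so the same proof applies to them. They include preemptive last-in-first-out, whose heavy traffic limit was studied by Limic~\cite{Limic}. This agrees with the theorem of Fralix and Zwart~\cite{FZ} that the one-dimensional marginals of the queue length started empty are the same for all symmetric disciplines.

On the other hand, we need Poisson arrivals, so we do not recover the results of~\cite{Gromoll} for renewal input. We have not addressed the limit theorems for branching processes in~\cite{LSZ}. Finally, in the infinite variance case workload and queue length are no longer asymptotically proportional, and there the excursion approach of~\cite{LSZ,LS2} gives information that ours does not.

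\appendix

\section*{Appendix: Proof of Theorem~\ref{thm:kelly}}

We give a version of the usual partial balance computation that is valid for an arbitrary service distribution. We use the vector $r(t)$ of Lemma~\ref{lem:monotone}, in which departed customers remain as zeros. With $\bar F(y)=\P(S>y)$, the integral of a bounded function $\phi$ against $\nu$ is
\[
\nu(\phi)=(1-\rho)\sum_{k\ge0}\lambda^k\int_{(0,\infty)^k}\phi(r)\prod_{i=1}^k\bar F(r_i)\,dr.
\]
Write $A\phi(r)=\E(\phi(r,S))$, where $(r,y)$ is the vector $r$ with an entry $y$ appended. Fix a $c$-Lipschitz function $g:[0,\infty)\to[0,1]$, let $z=g(0)$, and define
\[
\phi_t(r)=\E\Bigl(\prod_ig(r_i(t))\Bigm|r(0)=r\Bigr).
\]
The function $\phi_t$ is symmetric, takes values in $[0,1]$, and satisfies $\phi_t(r,0)=z\phi_t(r)$. By Lemma~\ref{lem:monotone}, increasing one entry of $r(0)$ by $\delta$ moves $r(t)$ by at most $\delta$ in $\ell^1$ norm. So $\phi_t$ is $c$-Lipschitz for this norm on each $[0,\infty)^k$.

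The Markov property gives $\phi_{t+s}(r)=\E(\phi_t(r(s))\mid r(0)=r)$. During a time $s$, service moves the state by at most $s$, and an arrival occurs with probability at most $\lambda s$. Hence $|\phi_{t+s}-\phi_t|\le(c+\lambda)s$. More precisely, for $r\in(0,\infty)^k$ with $k\ge1$, as $s\downarrow0$,
\[
\phi_{t+s}(r)=(1-\lambda s)\,\phi_t\bigl(r_1-s/k,\dots,r_k-s/k\bigr)+\lambda s\,A\phi_t(r)+o(s).
\]
By Rademacher's theorem, $\phi_t$ is differentiable at almost every $r$, and at such a point
\[
\lim_{s\downarrow0}\frac{\phi_{t+s}(r)-\phi_t(r)}{s}=-\frac1k\sum_{i=1}^k\partial_i\phi_t(r)+\lambda\bigl(A\phi_t(r)-\phi_t(r)\bigr).
\]
For $k=0$ the same formula holds without the first term.

We integrate against $\nu$, using dominated convergence. By symmetry, the average of the $\partial_i\phi_t$ may be replaced by $\partial_k\phi_t$. For $r'\in(0,\infty)^{k-1}$,
\[
\int_0^\infty\partial_k\phi_t(r',y)\,\bar F(y)\,dy=\E\bigl(\phi_t(r',S)\bigr)-\phi_t(r',0)=A\phi_t(r')-z\phi_t(r').
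\]
The first term thus contributes $-\lambda\,\nu(A\phi_t-z\phi_t)$. It follows that the Lipschitz function $t\mapsto\nu(\phi_t)$ has right derivative $-\lambda(1-z)\nu(\phi_t)$, whence
\[
\nu(\phi_t)=e^{-\lambda t(1-z)}\,\nu(\phi_0).
\]

As $g$ varies, the left side determines the law of the point measure $\sum_i\delta_{r_i(t)}$, whose mass at $0$ is $d(t)$. The right side is the same functional for a Poisson number of points at $0$, with mean $\lambda t$, together with an independent sample from $\nu$. So $d(t)$ is Poisson with mean $\lambda t$, the unordered state of the customers present at time $t$ has law $\nu$, and the two are independent. Applying this successively on $[0,t_1],[t_1,t_2],\dots$ with the Markov property shows that the increments of $d$ are independent Poisson variables with means $\lambda t_1,\lambda(t_2-t_1),\dots$. \qed

\end{document}
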